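\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathpazo,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\OO}{{\mathcal O}}

\title{\bf Polynomial parametrization of Diophantine equations with three monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We attach to every three-monomial Diophantine equation, in any number of variables, a signature $(m_1,m_2,m_3)$ computed from its exponents. We prove that if $1/m_1+1/m_2+1/m_3>1$, then the set of all integer solutions is a finite union of polynomial families, and these families can be computed. For every other signature, such a parametrization exists if and only if the ratios of the three monomials take only finitely many values. The theorem covers Skolem's equation $xy-zt=1$, solved by Vaserstein, as well as $yzt=x^2+1$ and $yz=x^3+1$, the smallest equations for which the question has been listed as open. We also extend Beukers' theorem on spherical generalized Fermat equations from perfect powers to arbitrary monomials. For example, the solutions to $A+B=C$ in coprime powerful numbers form finitely many polynomial families.
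\end{abstract}

\section{Introduction}

The most explicit way to solve a Diophantine equation is to give formulas for all its solutions. A subset of $\Z^n$ is called a \emph{polynomial family} if it is the image of some $\Z^N$ under a map given by polynomials with integer coefficients. Pythagorean triples are the classical example of a finite union of such families. Beyond the classical examples, the existence of a parametrization is a difficult question even when the equation has only three monomials.

In the 1930s, Skolem asked whether the solutions to $xy-zt=1$ form a polynomial family. The positive answer was given only in 2010, by Vaserstein \cite{Vas}, and was extended to rings of algebraic integers by Larsen and Nguyen \cite{LN}. In 1998, Beukers \cite{Beu} proved that the primitive solutions to $ax^p+by^q+cz^r=0$, where $p,q,r\geq 2$ and $1/p+1/q+1/r>1$, are covered by finitely many polynomial parametrizations. Edwards \cite{Edw} listed them for $x^2+y^3+z^5=0$. If perfect powers are replaced by $p$-full, $q$-full and $r$-full numbers, then the solutions are known as Campana points, and less is known. Wei \cite{Wei} recently proved weak approximation for them; see \cite{BV} for the counting problem.

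In 2023, Grechuk, Grechuk and Wilcox \cite{GGW} studied the general three-monomial equation
\begin{equation}\label{eq:main}
c_1M_1+c_2M_2+c_3M_3=0,\qquad M_k=x_1^{\alpha_{k1}}\cdots x_n^{\alpha_{kn}},
\end{equation}
where $c_1,c_2,c_3$ are non-zero integers. They solved it for $n=2$. For a large class of equations in more variables, they described the solutions by formulas in which some parameters must divide expressions in the others. They left open whether polynomials suffice, even for $x^2y=z^2+1$ and $yzt=x^2+1$. The first of these equations has since been settled. The second one and $yz=x^3+1$ are, up to signs, the two smallest equations for which the question remains open in Grechuk's list \cite{Open}.

In this work, we study the question for all equations \eqref{eq:main} at once. Put $\alpha_k=(\alpha_{k1},\dots,\alpha_{kn})$. For $\{i,j,k\}=\{1,2,3\}$, let
\begin{equation}\label{eq:sig}
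m_k=\min\{\alpha_k\cdot z-\alpha_i\cdot z\ :\ z\in\Z_{\geq0}^n,\ \ \alpha_i\cdot z=\alpha_j\cdot z<\alpha_k\cdot z\},
\end{equation}
with $m_k=\infty$ if there is no such $z$. We call $(m_1,m_2,m_3)$ the \emph{signature} of the equation, and put $\chi=1/m_1+1/m_2+1/m_3$. A solution is \emph{non-trivial} if all $x_i\neq0$, and its \emph{ratio} is then the point $(M_1:M_2:M_3)$. Our main result, Theorem \ref{th:main}, states the following.
\begin{itemize}
\item If $\chi>1$, then the set of all integer solutions is a computable finite union of polynomial families.
\item If $\chi\leq1$, then it is a finite union of polynomial families if and only if there are only finitely many ratios.
\end{itemize}
For $\chi<1$, the $abc$ conjecture implies that there are finitely many ratios, so under this conjecture a parametrization can fail to exist only when $\chi=1$. Nothing else in the paper depends on the conjecture. The class of equations solved in \cite[Proposition 3.5]{GGW} is the one in which some $m_k$ equals $1$, and we obtain polynomial parametrizations for all of it. We also parametrize the primitive solutions to equations with independent monomials (Theorem \ref{th:indep}), which includes the Campana points above.

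The proof has three stages. First, we parametrize the points at which given polynomials take coprime values. Here we adapt the exponent argument of Carter and Keller \cite{CK}, which is also behind \cite{Vas}, and a rescaling device of the kind used by Quillen \cite{Qui} and Gromov \cite{Gro}. Second, we use this to parametrize the factorizations of values of certain polynomials in two variables. Third, we run the Euclidean algorithm on the exponents of the equation, and undo each of its steps by a deformation built from Klein's binary forms.

Section \ref{sec:coprime} contains the first two stages. Section \ref{sec:three} contains the third stage, the proof of the main theorem, and examples. Section \ref{sec:concl} discusses what remains open.

\section{Coprime values and divisors of polynomials}\label{sec:coprime}

\subsection{Covering sets of points by polynomial maps}

Let $V\subseteq\C^n$ and $\Sigma\subseteq\Q^n$. We say that $\Sigma$ is \emph{covered in $V$} if there are finitely many polynomial maps $\phi:\C^N\to V$ with rational coefficients such that every point of $\Sigma$ equals $\phi(u)$ for one of these maps and some $u\in\Z^N$. It is important that \emph{all complex} values of $\phi$ lie in $V$. If two polynomials have no common zero in $V$, then, by the Nullstellensatz, their compositions with $\phi$ generate the unit ideal of $\Q[u]$.

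Let $Z\subseteq\C^n$ be the set of common zeros of integer polynomials $h_1,\dots,h_k$. We say that $\Sigma\subseteq\Z^n$ is \emph{separated from $Z$} if $\gcd(h_1(u),\dots,h_k(u))$ is non-zero and bounded for $u\in\Sigma$. We will use the following remarks repeatedly.
\begin{itemize}
\item[(R1)] After rescaling, parameters with bounded denominators are as good as integers. Hence, if $\Sigma$ is covered in $V$ and $\Psi:V\times\C^m\to V'$ is a polynomial map with rational coefficients, then $\Psi(\Sigma\times\frac1M\Z^m)$ is covered in $V'$.
\item[(R2)] Let $M$ be a common denominator of the coefficients of $\phi$. Then $\phi(\Z^N)\cap\Z^n$ is the union of the polynomial families $\phi(u_0+M\Z^N)$ over those residues $u_0$ for which $\phi(u_0)\in\Z^n$.
\item[(R3)] By the Nullstellensatz, separation does not depend on the choice of the $h_i$. Further, if $\Sigma$ is separated from $Z$ and $\psi$ is an integer polynomial map with $\psi^{-1}(Z')\subseteq Z$, then $\psi(\Sigma)$ is separated from $Z'$.
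\item[(R4)] The greatest common divisor $\Delta$ of the values of a non-zero integer polynomial divides the greatest common divisor of its coefficients times a constant depending only on the degree and the number of variables. For any finite set of primes, there is a congruence class on which the values have the same valuations as $\Delta$ at these primes.
\end{itemize}

We also need Dirichlet's theorem for ray classes, in the following standard form.
\begin{itemize}
\item[(D)] Let $K$ be a number field, $m\neq0$ an integer, $\xi\in\OO_K$, and ${\mathfrak d}=(\xi,m)$. Then there are totally positive $\xi'\equiv\xi\pmod m$ for which the norm of the ideal $\xi'{\mathfrak d}^{-1}$ is an arbitrarily large prime number.
\end{itemize}

\subsection{Points outside a subset of codimension two}

The following theorem is our basic tool. We know no published reference, so we give a full proof.

\begin{theorem}\label{th:codim}
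Let $Z\subset\C^n$ be an algebraic set defined over $\Q$, of codimension at least $2$. Then every set $\Sigma\subseteq\Z^n$ separated from $Z$ is covered in $\C^n\setminus Z$.
\end{theorem}

We may assume that $Z$ is non-empty. The proof requires three lemmas. The first one moves the points of $\Sigma$ to general position.

\begin{lemma}\label{le:move}
Let $Z$ and $\Sigma$ be as in Theorem \ref{th:codim}, and let $F_1,F_2$ be non-zero integer polynomials that are coprime over $\Q$. For every sufficiently large prime $p_0$ there is a set $\Sigma'\subseteq\Z^n$, on which $\gcd(F_1,F_2)$ is bounded and $p_0\nmid F_1F_2$, such that if $\Sigma'$ is covered in $\C^n\setminus Z$, then so is $\Sigma$.
\end{lemma}
\begin{proof}
Let $Z$ be defined by $h_1,\dots,h_k$, of maximal degree $m$. For ${\bf v}=(v,\lambda,\mu)\in\C^n\times\C^k\times\C^k$, let $g(u,{\bf v})$ be the resultant in $t$ of $\sum\lambda_ih_i(u+tv)$ and $\sum\mu_ih_i(u+tv)$, both regarded as polynomials of degree $m$. Put
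$$
T(u,{\bf v},\tau)=u+\tau g(u,{\bf v})v .
$$
If the line $u+\C v$ meets $Z$, then $g=0$. Hence $u\notin Z$ implies $T\notin Z$. Moving $u$ along the line does not change $g$, so the move is undone by replacing $\tau$ with $-\tau$. By (R1) and (R3), we may therefore replace each $u\in\Sigma$ by any $T(u,{\bf v},\tau)$ with integer ${\bf v}$ and $\tau$.

If $u\notin Z$, then a general line through $u$ misses $Z$, and some $h_i$ has degree $m$ on it. Hence $g(u,\cdot)\neq0$, and $T(u,\cdot,\cdot)$ has dense image. After one replacement, we may thus assume that $F_1\neq0$ on $\Sigma$. It also follows that the coefficients of $(F_1F_2)(T(u,\cdot,\cdot))$, as polynomials in $u$, have no common zero outside $Z$. By (R3) and (R4), the greatest common divisor $\Delta(u)$ of the values of $(F_1F_2)(T(u,\cdot,\cdot))$ is bounded on $\Sigma$. Let $p_0$ exceed this bound.

Fix $u\in\Sigma$ and put $a=F_1(u)$. Choose integers ${\bf v},\tau_1$ such that $(F_1F_2)(T(u,{\bf v},\tau_1))$ has the same valuations as $\Delta(u)$ at the primes dividing $p_0a$, and such that the line $u+\C v$ misses the set $F_1=F_2=0$. This is possible because the first condition holds on a congruence class and the second one holds for general $v$. For all $\tau\in\Z$, the value of $\gcd(F_1,F_2)$ at $u'=T(u,{\bf v},\tau)$ then divides a fixed integer $J\neq0$. Take $\tau$ congruent to $\tau_1$ modulo a high power of $p_0a$ and divisible by the remaining prime factors of $J$. These remaining primes do not divide $F_1(u')$. Hence $\gcd(F_1(u'),F_2(u'))$ divides $\Delta(u)$, and $p_0\nmid F_1(u')F_2(u')$.
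\end{proof}

The second lemma controls a multiplicative order. Similar uses of Kummer theory appear in \cite{BMS,MRS}.

\begin{lemma}\label{le:kummer}
Let $K$ be a number field, let $p_0>[K:\Q]+1$ be a prime, and let $b\in K$ have valuation $1$ at a prime ideal ${\mathfrak p}_0$ above $p_0$. Let $m,\xi,Q$ be positive integers with $\gcd(m,p_0\xi)=1$. Then there are totally positive $\pi\equiv\xi\pmod m$ in $\OO_K$, of arbitrarily large prime norm, such that the order of $b$ modulo $\pi$ is coprime to $Q$.
\end{lemma}
\begin{proof}
Start with the narrow ray class field $L=L_0$ modulo $m$ and the Artin symbol $\sigma$ of $(\xi)$. We enlarge $L$ and extend $\sigma$ once for each prime $\ell\mid Q$, leaving $\ell=p_0$ to the end. Choose a root of unity $\zeta\notin L$ of some order $\ell^j$, and extend $\sigma$ to $L(\zeta)$ so that it moves $\zeta$.

We claim that $b$ is not an $\ell$-th power in $L(\zeta)$. This field has degree coprime to $\ell$ over the abelian extension $A$ of $K$ generated by $L_0$ and the roots of unity used so far. So, taking norms, it is enough to check the claim in $A$. If $\ell\neq p_0$, it holds because $A/K$ is unramified at ${\mathfrak p}_0$. If $\ell=p_0$ and it fails, then $K(b^{1/\ell})$ is a normal extension of degree $\ell$ and therefore contains an $\ell$-th root of unity $\zeta_\ell\neq1$. The degree $[K(\zeta_\ell):K]$ divides both $\ell$ and $\ell-1$, so $\zeta_\ell\in K$. This contradicts $p_0>[K:\Q]+1$.

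By the claim, $X^{\ell^j}-b$ is irreducible over $L(\zeta)$. Adjoin a root, and extend $\sigma$ so that it fixes this root. The new field is again Galois over $K$.

At the end, Chebotarev's theorem gives primes of $K$ of arbitrarily large prime norm $p$ with Frobenius $\sigma$. They have totally positive generators $\pi\equiv\xi\pmod m$. For each $\ell\mid Q$, we have $p\not\equiv1\pmod{\ell^j}$, and $b$ is an $\ell^j$-th power modulo $\pi$. Hence $\ell$ does not divide its order.
\end{proof}

For the third lemma, let $f\in\Z[\theta]$ be monic of degree $d\geq1$, and let $q\neq0$ be a multiple of its discriminant. Put
\begin{equation}\label{eq:order}
\OO=\Z[\theta]/(f),\qquad E=\OO\otimes\Q,\qquad e=\tbinom d2,\qquad D=e+3 .
\end{equation}
The algebra $E$ is a product of number fields, and its maximal order satisfies $q\OO_E\subseteq\OO$. We write $N$ for the norm. Given an integer $\nu>1$, we call a prime $p$ \emph{safe} if $\nu$ is coprime to $p\prod_{j=1}^{dD}(p^j-1)$.

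\begin{lemma}\label{le:safe}
There is a constant $B_0$, depending only on $d$, with the following property. Assume that all primes up to $B_0$ and all prime factors of $q$ are safe. Let $\pi\in\OO$ have squarefree norm coprime to $q\nu$, let $s,s_1$ be non-zero integers coprime to $\nu$, and let $c_0\in\OO$ be invertible modulo $ss_1$ and satisfy $\pi c_0\equiv1\pmod s$. Then there exist $c\equiv c_0\pmod{ss_1}$ in $\OO$ and a monic $H\in\OO[t]$ of degree $D$ such that
\begin{itemize}
\item[(i)] $H(0)=1$ and $H(s)=\pi c$;
\item[(ii)] $N(c)$ is a product of safe primes;
\item[(iii)] the image of $\Z[t]$ in $\OO[t]/(H)$ has finite index, and this index is a product of safe primes.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\theta_1,\dots,\theta_d$ be the roots of $f$, and let a subscript $i$ denote the substitution $\theta=\theta_i$. For $c\equiv c_0\pmod{ss_1}$, put
$$
\mu=\frac{\pi c-1}{s}\in\OO,\qquad t_{ij}=s-\frac{\mu_i-\mu_j}{\theta_i-\theta_j},\qquad g(t)=\prod_{i<j}(t-t_{ij}).
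$$
The $t_{ij}$ are algebraic integers, so $g\in\Z[t]$ is monic of degree $e$. Let $\Delta=g(0)g(s)\,{\rm disc}(g)$.

\emph{Choice of $c$.} Let $\ell$ be a prime factor of $\nu$. Then $\ell>B_0$ and $\ell\nmid qsN(\pi)$. Over $\overline\F_\ell$, both $(c_1,\dots,c_d)$ and $(\mu_1,\dots,\mu_d)$ are affine coordinates on $\OO/\ell\OO$. We require that $\ell\nmid\Delta$ and that, in every field factor of $E$, the norm of $c$ is non-zero modulo $\ell$ and has order greater than $dD$. These conditions say that a certain non-zero polynomial, of degree bounded in terms of $d$, does not vanish at $c$. If $B_0$ is large, they are satisfied by some class modulo $\ell$.

We may adjust $c_0$ modulo $ss_1$ to be invertible modulo $q$ as well. Apply (D) in every field factor to find $c\equiv c_0\pmod{qss_1\OO_E}$ in the chosen classes, whose components have distinct large prime norms. Then $c\equiv c_0\pmod{ss_1\OO}$, (ii) holds, and $\Delta$ is coprime to $\nu$ and hence non-zero. Moreover, $N(\pi c)$ is squarefree and coprime to $q$, so the algebraic integers $(\pi c)_i$ are pairwise coprime.

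\emph{Choice of $H$.} For $\lambda\in\Z[t]$, put
$$
H(t)=1+\mu t+t(t-s)(\theta+\lambda(t)).
$$
Then (i) holds, and
\begin{equation}\label{eq:diff}
H_i(t)-H_j(t)=(\theta_i-\theta_j)\,t\,(t-t_{ij}).
\end{equation}
If $d=1$, take $\lambda=t$; the index in (iii) is then $1$. Let $d\geq2$, and put $E'=\Q[t]/(g)$. The numbers $H_i(t_{ij})=H_j(t_{ij})$ are the conjugates of an element $\xi_\lambda=\xi_0+t(t-s)\lambda$ of $\OO_{E'}$.

The elements $\xi_0$ and $t(t-s)$ are coprime. Indeed, modulo a prime ideal dividing $t_{ij}$ we have $H_i(t_{ij})\equiv1$. Modulo one dividing $t_{ij}-s$ we have $H_i(t_{ij})\equiv(\pi c)_i\equiv(\pi c)_j$, which is non-zero. So for constant $\lambda$, the norm of $\xi_\lambda$ is a polynomial in $\lambda$ of degree at most $e$ that is non-zero modulo every prime. Hence there is $\lambda_0\in\Z$ for which this norm and $\Delta$ have no common prime factor greater than $e$. We take $B_0\geq e$.

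In a field factor $K$ of $E'$, the norm of ${\mathfrak d}=(\xi_{\lambda_0},\Delta)$ is thus a product of safe primes. If $B_0$ is large, there is an integer $a$ coprime to $\nu$ such that $a^{[K:\Q]}/N({\mathfrak d})$ has order greater than $dD$ modulo every prime $\ell\mid\nu$. By (D), there is a totally positive $\xi'\in\OO_K$, congruent to $\xi_{\lambda_0}$ modulo $\Delta$ and to $a$ modulo $\nu$, such that $N(\xi')/N({\mathfrak d})$ is a prime. This prime is safe. Doing this in every factor gives $\xi'\in\OO_{E'}$. Because $\Delta\OO_{E'}\subseteq t(t-s)\Z[t]$, we have $\xi'=\xi_\lambda$ for some $\lambda\in\Z[t]$. Adding a multiple of $g$, we make $\lambda$ monic of degree $e+1$. Then $H$ is monic of degree $D$.

Finally, let $p\nmid qN(\xi_\lambda)$. By \eqref{eq:diff}, the polynomials $H_i$ are pairwise coprime over $\overline\F_p$. Hence $\overline\F_p[t]$ maps onto $\prod_i\overline\F_p[t]/(H_i)=\OO[t]/(H)\otimes\overline\F_p$. So the index in (iii) is finite and is not divisible by any such $p$.
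\end{proof}

\begin{proof}[Proof of Theorem \ref{th:codim}]
We use induction on $n$. For $n\leq1$ the set $Z$ is empty. Below, ``bounded'' means bounded independently of the point of $\Sigma$ under consideration.

\emph{Step 1: coordinates.} By Noether normalization and the primitive element theorem, a linear change of variables gives coordinates $(w,x,y)\in\C^{n-2}\times\C\times\C$ such that the reduced ring $\Q[Z]$ is integral over $\Q[w]$, and $x$ generates $\Q[Z]\otimes\Q(w)$. After scaling, $\Sigma$ still consists of integer points, and there are integer polynomials $f(w,x)$, $q(w)\neq0$ and $G(w,x)$ with the following properties: $f$ is monic in $x$ of degree $d\geq1$, its discriminant divides $q$, and $f$ and $qy-G$ vanish on $Z$.

The polynomials $f$ and $q(qy-G)$ are coprime. By Lemma \ref{le:move}, we may assume that their values on $\Sigma$ have bounded greatest common divisor, and are not divisible by a fixed prime $p_0>d+1$.

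\emph{Step 2: an auxiliary space.} Let $W$ be the set of complex triples $(w,x,\eta)$, where $\eta$ is a polynomial in $\theta$ of degree less than $d$, such that $q(w)\eta(x)\neq0$ whenever $f(w,x)=0$.

Take $(w,x_0,y_0)\in\Sigma$. We write $f(x)$ and $q$ for $f(w,x)$ and $q(w)$, and use the notation \eqref{eq:order}. Put $Y=qy_0-G(w,x_0)$ and $\delta=\gcd(Y,f(x_0))$, which is bounded. Choose $y_1$ coprime to $qf(x_0)$ with $\delta y_1\equiv Y\pmod{f(x_0)}$. We will find $\pi\in y_1+f(x_0)\OO$ such that the set of all the triples $(w,x_0,\pi)$ is covered in $W$.

Let us check that this suffices. For a polynomial map $(w,x,\eta)$ into $W$, there are polynomials $\lambda,\mu$ in the parameters with $\lambda q+\mu f=1$. With a new parameter $\tau$, put
$$
y=\lambda\,(\delta\eta(x)+G)+\tau f .
$$
Where $f=0$, we have $qy-G=\delta\eta(x)\neq0$, so $(w,x,y)$ is never in $Z$. At the triple $(w,x_0,\pi)$ we have $\delta\pi(x_0)+G=qy_0+jf$ for an integer $j$. The value $\tau=\mu y_0-\lambda j$ has bounded denominator and gives $y=y_0$.

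\emph{Step 3: moving along paths.} Given $(w,x,\eta)\in W$, consider a \emph{path}
$$
X(t)=x+q(w)\sum_{j=1}^{D_1}a_jt^j,\qquad H(t)=\eta+\sum_{j=1}^{D_2}\eta_jt^j,
$$
where the $\eta_j$ are polynomials in $\theta$ of degree less than $d$. Put
$$
\rho=\prod_{i=1}^d{\rm Res}_t\big(H_i(t),\,X(t)-\theta_i\big),
$$
where the resultants are taken with the formal degrees $D_2$ and $D_1$. This is an integer polynomial in $w$ and the coefficients of the path. We claim that $(w,X(\rho\tau),H(\rho\tau))\in W$ for all $\tau\in\C$. This is clear if $\rho=0$. If $\rho\neq0$ and $X(t)=\theta_i$, then $H_i(t)\neq0$. Also $q(w)\neq0$ in this case, since otherwise $x=X(t)$ would be a root of $f$, contrary to $(w,x,\eta)\in W$.

The resultants do not change under translation of $t$. So (R1) gives the following rule, for paths of bounded degree whose coefficients $a_j,\eta_j$ have bounded denominators.
\begin{itemize}
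\item[(M)] Let $t_1,t_2$ be integers such that $(t_2-t_1)/\rho$ has bounded denominator. If the set of the points of the paths at $t=t_1$ is covered in $W$, then so is the set of their points at $t=t_2$.
\end{itemize}
If $H=hH_0$, with $h\in\OO$ and $H_0\in\OO[t]$ monic of degree $D_2$, then $\pm\rho$ equals $N(h)^{D_1}$ times the norm of $X(t)-\theta$ from $E[t]/(H_0)$ to $\Q$.

\emph{Step 4: arithmetic choices.} The integer polynomial $p_0^df(x_0+qx'/p_0)$ in $x'$ has leading coefficient $q^d$ and constant term $p_0^df(x_0)$, and these have bounded greatest common divisor. By (R4), there is an integer $x'$ not divisible by $p_0$ such that $x_*=x_0+qx'/p_0$ satisfies
$$
p_0^df(x_*)=CF,\qquad C\neq0\text{ bounded},\qquad F>0,\qquad \gcd(F,p_0qf(x_0))=1 .
$$
The element $b=(x_0-\theta)/(x_*-\theta)$ of $E$ has valuation $1$ at every prime above $p_0$, because $p_0\nmid qf(x_0)$.

Take a positive integer $\xi$ congruent to $y_1$ modulo $qf(x_0)$ and to $1$ modulo $F^2$. Apply Lemma \ref{le:kummer} with $m=|qf(x_0)|F^2$ in each field factor of $E$ in turn, choosing large and increasing prime norms. Let $Q$ be divisible by the norms already chosen, and by $p\prod_{j\leq dD}(p^j-1)$ for every prime $p$ with $p\leq B_0$ or $p\mid qF$. We obtain $\pi\in\xi+f(x_0)F^2\OO$, of squarefree norm coprime to $p_0qCFf(x_0)$. The order $\nu$ of $b$ in $\OO/\pi\OO=\Z/N(\pi)\Z$ is greater than $1$, because the norms are large. It is coprime to $N(\pi)$, and all primes up to $B_0$ and all prime factors of $qF$ are safe.

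The integers $N(\pi)$, $F$ and $\nu$ are pairwise coprime. So there is an integer $s$ with
$$
s\equiv b\pmod\pi,\qquad F^D\mid s,\qquad\gcd(s,\nu)=1 .
$$
Put $s_1=N(\pi)^{2d}F^2$. Because $\gcd(s,s_1)=F^2$ and $\pi\equiv1\pmod{F^2}$, there is $c_0\in\OO$ with $\pi c_0\equiv1\pmod s$ and $c_0\equiv1\pmod{s_1}$. Let $c$ and $H$ be given by Lemma \ref{le:safe}, let $B=\OO[t]/(H)$, and let $I$ be the index in part (iii) of that lemma.

Since $H(0)=1$, the element $t$ is a unit of $B$. The ring $B$ has rank $dD$, and all prime factors of $qN(c)I$ are safe. Hence the unit group of $B/qN(c)IB$ has order coprime to $\nu$. Choose a positive multiple $k$ of this order with $k\equiv1\pmod\nu$. Then $t^k-1\in qN(c)IB$, and $IB$ lies in the image of $\Z[t]$. So there is $X_1\in\frac1{p_0}\Z[t]$, of degree less than $dD$, such that $X(t)=x_*+qN(c)X_1(t)$ satisfies
\begin{equation}\label{eq:key}
X(t)-\theta=t^k(x_*-\theta)\quad\text{in }B[1/p_0].
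\end{equation}
The integer $k$ is unbounded, but the degree of $X$ is bounded. Substituting $t=s$ in \eqref{eq:key} and reducing modulo $\pi$ gives $X(s)-\theta\equiv b(x_*-\theta)=x_0-\theta$, that is,
\begin{equation}\label{eq:end}
X(s)\equiv x_0\pmod{N(\pi)}.
\end{equation}

\emph{Step 5: four moves.} The points $(w,x_0)$ are separated from the set $f=q=0$, which has codimension at least $2$ in $\C^{n-1}$. By induction, the triples $(w,x_0,1)$ are covered in $W$. We now apply (M) four times, omitting $w$ from the notation.
\begin{enumerate}
\item The path $(x_0+qt/p_0,\,1)$ has $\rho=\pm1$. It takes us from $(x_0,1)$ to $(X(0),1)$.
\item By \eqref{eq:key}, the path $(X(t),H(t))$ has $\rho=\pm f(x_*)^D$. Since $F^D\mid s$, we may go from $t=0$ to $t=s$, and we reach $(X(s),\pi c)$.
\item Because $c\equiv1\pmod{s_1}$, there is a monic quadratic $R\in\OO[t]$ with $R(0)=1$ and $R(s_1)=c$. Put $z=X_1(s)$. The path $\big(x_*+qzN(R(t)),\ \pi R(t)\big)$, with $D_1=2d$, has $\rho=\pm N(\pi)^{2d}f(x_*)^2$. So we may go from $t=s_1$, where the path is at $(X(s),\pi c)$, to $t=0$, where it is at $(x_*+qz,\pi)$.
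\item By \eqref{eq:end} and $N(c)\equiv1\pmod{N(\pi)}$, we have $x_*+qz=x_0+qt_1/p_0$ with $t_1\in N(\pi)\Z$. The path $(x_0+qt/p_0,\,\pi)$ has $\rho=\pm N(\pi)$, so it takes us to $(x_0,\pi)$.
\end{enumerate}
By Step 2, the proof is complete.
\end{proof}

\subsection{Factorizations of polynomial values}

We next parametrize the ways of writing the value of a polynomial as a product.

\begin{proposition}\label{prop:div}
Let $F_1,\dots,F_m\in\Q[s,t]$ be non-constant polynomials with squarefree product. Assume that every irreducible component of the complex curve $F_1\cdots F_m=0$ is the image of a polynomial map $\C\to\C^2$, and let $O$ be the set of singular points of this curve. Given positive integers $k_1,\dots,k_m$, let $V$ be the set of complex solutions to
$$
e_{j1}\cdots e_{jk_j}=F_j(s,t),\quad j=1,\dots,m,\qquad (s,t)\notin O .
$$
Let $\Sigma$ be a set of integer solutions with all $e_{ji}\neq0$, on which $(s,t)$ is separated from $O$. Then $\Sigma$ is covered in $V$.
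\end{proposition}
\begin{proof}
Write $F_j$ as a constant times the norm of a polynomial $L_j\in\OO_{E_j}[s,t]$, where $E_j$ is a product of number fields and the conjugates of $L_j$ are the irreducible factors of $F_j$ over $\C$. Put $E=\prod E_j$ and $L=(L_1,\dots,L_m)$. A subscript $\sigma$ denotes the image under a homomorphism $\sigma:E\to\C$.

\emph{Divisors are norms.} For $\sigma\neq\sigma'$, the common zeros of $L_\sigma$ and $L_{\sigma'}$ lie in $O$. Hence there is a fixed integer $M\neq0$ that lies in the ideal generated by $L_\sigma(s,t)$ and $L_{\sigma'}(s,t)$ at every point of $\Sigma$. We take $M$ divisible by the numerators and denominators of the constants above. For a $p$-adic valuation $v$ on $\overline\Q$, all the numbers $v(L_\sigma(s,t))$ except the largest are then at most $v(M)$.

If an integer $e$ divides $F_j(s,t)$, then the norm of the ideal $(e,L_j(s,t))$ has valuation $\sum_\sigma\min\{v(e),v(L_\sigma(s,t))\}$, where $\sigma$ runs over the homomorphisms of $E_j$. This differs from $v(e)$ by at most a constant times $v(M)$. So the quotient of this norm by $e$ takes finitely many values.

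Apply this to the ideals ${\mathfrak d}_{ji}=(e_{j1}\cdots e_{ji},\,L_j(s,t))$, with ${\mathfrak d}_{j0}=(1)$. For $1\leq i<k_j$, Minkowski's theorem gives $\alpha_{ji}$ in the integral ideal ${\mathfrak d}_{ji}{\mathfrak d}_{j,i-1}^{-1}$ that generates a subideal of bounded finite index. Then
$$
e_{ji}=c_{ji}N(\alpha_{ji}),
$$
where the non-zero rationals $c_{ji}$ take finitely many values. We may treat them as fixed. Put $A_j=\prod_{i<k_j}\alpha_{ji}$ and $A=(A_1,\dots,A_m)\in\OO_E$. Then $L(s,t)/A$ has bounded denominator.

It follows that any two of the conjugates $A_\sigma$ generate an ideal containing a fixed non-zero integer. So the vector of integer coordinates of the $\alpha_{ji}$ is separated from the set on which two different $A_\sigma$ vanish. This set has codimension at least $2$. By Theorem \ref{th:codim}, we may regard the $\alpha_{ji}$ as polynomials in parameters $u$ such that at most one $A_\sigma(u)$ vanishes at each complex $u$. We discard the maps for which $N(A(u))$ is identically zero, as they cover none of our points.

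\emph{Divisibility is a linear condition.} The normalization of the curve $L_\sigma=0$ is an affine line over $\C$, and hence also over the field of definition of the curve. So there is $\gamma\in E[\lambda]^2$ such that each $\gamma_\sigma$ parametrizes $L_\sigma=0$ and is an isomorphism over the complement of $O$.

Let $h_1,\dots,h_l$ be integer polynomials defining $O$. After enlarging $M$, each point of $\Sigma$ satisfies $\sum s_ih_i(s,t)=M$ for some integers $s_i$. On the affine scheme over $E$ given by $L=0$ and $\sum s_ih_i=M$, the function $\gamma^{-1}(s,t)$ is regular. It is therefore given by a polynomial $\Lambda$ in $s,t,s_1,\dots,s_l$, and $(s,t)-\gamma(\Lambda)$ lies in the ideal generated by $L$ and $\sum s_ih_i-M$. Evaluating at a point of $\Sigma$, we obtain
\begin{equation}\label{eq:lin}
(s,t)-A\beta=\gamma(\lambda)
\end{equation}
for some $\lambda\in E$ and $\beta\in E^2$ with bounded denominators.

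Regard \eqref{eq:lin} as a linear system ${\bf M}(u)\xi=\gamma(\lambda)$ in the unknowns $\xi=(s,t,\beta)$. At most one $A_\sigma(u)$ vanishes, so ${\bf M}(u)$ has full row rank for every complex $u$. By the Nullstellensatz applied to its maximal minors, it has a right inverse ${\bf S}(u)$ with entries in $\Q[u]$. The polynomial map
$$
(u,\lambda,\xi)\ \longmapsto\ (s,t,\beta)=\xi-{\bf S}(u)\big({\bf M}(u)\xi-\gamma(\lambda)\big)
$$
always gives a solution to \eqref{eq:lin}, and it returns $\xi$ if $\xi$ is already a solution. Because $L(\gamma(\lambda))=0$, we have $L(s,t)=A\Theta$ for a polynomial $\Theta$ in the parameters. Hence $e_{jk_j}=F_j(s,t)/\prod_{i<k_j}c_{ji}N(\alpha_{ji})$ is a polynomial in the parameters as well. We have covered $\Sigma$ by solutions to the given equations.

\emph{Removing $O$.} The set of parameters for which $(s,t)\in O$ has codimension at least $2$. Indeed, if $N(A(u))\neq0$, then $(s,t)$ is a surjective affine function of $\xi$. On the hypersurface $N(A(u))=0$, some $A_\sigma$ vanishes, so $(s,t)=\gamma_\sigma(\lambda_\sigma)$, and this lies in $O$ for only finitely many $\lambda_\sigma$. The parameters of our points, with denominators cleared, are separated from this set. A second application of Theorem \ref{th:codim} finishes the proof.
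\end{proof}

\section{General three-monomial equations}\label{sec:three}

\subsection{Equations with independent monomials}

Consider the equation
\begin{equation}\label{eq:indep}
a\prod_{i=1}^{n_1}x_i^{\alpha_i}+b\prod_{i=1}^{n_2}y_i^{\beta_i}+c\prod_{i=1}^{n_3}z_i^{\gamma_i}=0,
\end{equation}
with non-zero integer coefficients and positive exponents. Let $p=\min\alpha_i$, $q=\min\beta_i$ and $r=\min\gamma_i$, where the minimum is $\infty$ for an empty product. As in \cite{GGW}, a solution is \emph{primitive} if variables from different monomials are coprime.

\begin{theorem}\label{th:indep}
Assume that $1/p+1/q+1/r>1$, and let $V$ be the set of complex solutions to \eqref{eq:indep} for which the three terms are not all zero. For every $M\geq1$, the set of non-trivial integer solutions for which the greatest common divisor of the three terms divides $M$ is covered in $V$. In particular, the primitive solutions form a finite union of polynomial families.
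\end{theorem}

We first recall the classical theory of Klein \cite{Kle}; see also \cite[Section 4]{Mil}. Let $p,q,r\geq2$ and $1/p+1/q+1/r>1$. There are binary forms $F,G,H$ with rational coefficients and squarefree product, satisfying $a_0F^p+b_0G^q+c_0H^r=0$ for some non-zero rationals $a_0,b_0,c_0$, with the following properties.
\begin{itemize}
\item[(K1)] $\C[F,G,H]$ is the ring of invariants of a finite group $\Gamma\subset SL_2(\C)$. The map $(F,G,H)$ identifies $\C^2/\Gamma$ with the surface $a_0x^p+b_0y^q+c_0z^r=0$, and $\Gamma$ acts freely outside the origin.
\item[(K2)] Whenever $\zeta_1^p=\zeta_2^q=\zeta_3^r=1$, there is a matrix $g$ of determinant $\zeta_1\zeta_2\zeta_3$ with $F\circ g=\zeta_1F$, $G\circ g=\zeta_2G$ and $H\circ g=\zeta_3H$.
\item[(K3)] The Jacobian of $F$ and $G$ is a non-zero constant times $H^{r-1}$.
\end{itemize}
The next lemma is Beukers' theorem \cite{Beu}. We include a short version of his argument, because we need it with bounded common factors.

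\begin{lemma}\label{le:beukers}
Let $p,q,r$ be as above and $abc\neq0$. The non-zero integer solutions to $ax^p+by^q+cz^r=0$ with bounded $\gcd(x,y,z)$ are among the values at integer points of finitely many triples of rational binary forms. Each triple satisfies the equation and has squarefree product.
\end{lemma}
\begin{proof}
Multiply $F,G,H$ by algebraic constants so that the resulting triple $\Phi$ satisfies our equation. Outside the origin, $\Phi$ is a finite unramified covering of the surface. By the theorems of Chevalley--Weil and Hermite, the preimages $v$ of our solutions lie in $K^2$ for a fixed Galois number field $K$. They have bounded denominators, because $\Phi$ is finite. Enlarge $K$ so that it contains the coefficients of $\Phi$ and the entries of the finitely many matrices in (K2).

For $\sigma\in{\rm Gal}(K/\Q)$, the triple $\Phi^\sigma$ differs from $\Phi$ by roots of unity. By (K1) and (K2), there is a unique matrix $g_\sigma$ with $\Phi^\sigma=\Phi\circ g_\sigma$ and $g_\sigma v^\sigma=v$. There are finitely many possible systems $(g_\sigma)$, and uniqueness shows that each of them is a cocycle. By Hilbert's Theorem 90, the solutions $v\in K^2$ to the equations $g_\sigma v^\sigma=v$ form a two-dimensional $\Q$-space spanning $K^2$. On this space, $\Phi$ takes rational values. The vectors with the given denominator form a lattice in it, and it remains to write $\Phi$ in a basis of this lattice.
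\end{proof}

The following lemma is the key to passing from powers to monomials. It deforms a solution so that $x$ runs through a line modulo $A$. If $q=\infty$, the term $By^q$ stands for $B$, and there is no variable $y$.

\begin{lemma}\label{le:deform}
Let $1/p+1/q+1/r>1$, where $p<\infty$ and $r\leq q$. There are polynomials $X,Y,Z\in\Q[A,B,C,x,y,z,\tau]$ and a rational $\kappa\neq0$ such that
\begin{itemize}
\item[(i)] $(X,Y,Z)=(x,y,z)$ for $\tau=0$;
\item[(ii)] $X\equiv x+\kappa Cz^{r-1}\tau\pmod A$;
\item[(iii)] for complex values with $Ax^p+By^q+Cz^r=0$, we have $AX^p+BY^q+CZ^r=0$. If also $By^q\neq0$, then $AX^p$, $BY^q$, $CZ^r$ are not all zero.
\end{itemize}
\end{lemma}
\begin{proof}
The assumptions imply that $r<\infty$. If $p=1$, take $Y=y$, $Z=z+A\tau$ and $X=x-C(Z^r-z^r)/A$. If $r=1$, take $Y=y$, $X=x+C\tau$ and $Z=z-A(X^p-x^p)/C$. Otherwise $p,q,r$ are finite and at least $2$. After rescaling $A,B,C$, we may write the equation as $a_0Ax^p+b_0By^q+c_0Cz^r=0$.

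Define the vector field $\xi$ on $\C^2$ by $\det(\xi(v),w)=dG_v(w)$. For $g$ as in (K2), we have $\xi(gv)=(\zeta_1\zeta_3)^{-1}g\,\xi(v)$. Write
$$
F(v+\tau\xi(v))=\sum_kF_k(v)\tau^k,
$$
and define $G_k$ and $H_k$ in the same way. Then $F_k\circ g=\zeta_1^{1-k}\zeta_3^{-k}F_k$, and there are similar formulas for $G_k$ and $H_k$. By (K1), these forms are polynomials in $F,G,H$, and by linear algebra the polynomials may be taken with rational coefficients. Comparing characters, we may keep only the monomials $F^iG^jH^l$ for which
$$
(i+k,\ j,\ l+k)\equiv(1,0,0),\quad(0,1,0),\quad(0,0,1)\pmod{(p,q,r)}
$$
in $F_k$, $G_k$ and $H_k$, respectively.

In the three sums, replace $F,G,H,\tau$ by $A^{1/p}x$, $B^{1/q}y$, $C^{1/r}z$, $A^{1/p}C^{1/r}\tau$. Divide the results by $A^{1/p}$, $B^{1/q}$ and $C^{1/r}$, respectively, and call them $X,Y,Z$. By the congruences, all exponents of $A,B,C$ are integers. They are greater than $-1$, so $X,Y,Z$ are polynomials. The terms with $k=0$ give (i). The exponent of $A$ in a term of $X$ is $(i+k-1)/p$, which is positive for $k\geq2$. The form $F_1$ is, up to sign, the Jacobian of $F$ and $G$, so (K3) gives (ii).

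For (iii), fix values of the three roots. By (K1), there is $v\in\C^2$ at which $(F,G,H)$ equals $(A^{1/p}x,B^{1/q}y,C^{1/r}z)$. Then $(A^{1/p}X,B^{1/q}Y,C^{1/r}Z)$ is the value of $(F,G,H)$ at $v'=v+A^{1/p}C^{1/r}\tau\xi(v)$, so the equation holds. If $By^q\neq0$, then $\det(\xi(v),v)=(\deg G)G(v)\neq0$. Hence $v'\neq0$, and $F,G,H$ do not all vanish at $v'$.
\end{proof}

For example, if $p=q=r=2$, then the lemma holds with
$$
X=(1-AC\tau^2)x+2Cz\tau,\qquad Y=(1+AC\tau^2)y,\qquad Z=(1-AC\tau^2)z-2Ax\tau .
$$

\begin{proof}[Proof of Theorem \ref{th:indep}]
We use induction on the sum of all exponents.

First assume that, within each monomial, all exponents are equal. With $x=\prod x_i$, $y=\prod y_i$ and $z=\prod z_i$, the equation reads $ax^p+by^q+cz^r=0$. If $p,q,r\geq2$, apply Proposition \ref{prop:div} to each triple of forms from Lemma \ref{le:beukers}. The curve is a union of lines through the origin, $O$ is the origin, and $\gcd(s,t)$ is bounded. Otherwise we may assume that $r=1$ and $p<\infty$. If $q<\infty$, apply the proposition to the polynomials $s$, $t$ and $-(as^p+bt^q)/c$. The components are the axes and curves of the form $s^{p'}=\theta t^{q'}$ with $\gcd(p',q')=1$. They are polynomially parametrized, and $O$ is again the origin. If $q=\infty$, apply it to $s$ and $-(as^p+b)/c$. Then $t$ is a dummy variable, the components are parallel lines, and $O$ is empty. In every case, the three terms are not all zero when $(s,t)\notin O$.

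Now assume that some monomial has unequal exponents. By symmetry, we may assume that $\alpha_1=p<\alpha_2$ and $r\leq q$. The substitution $x=x_1x_2$ gives
$$
x_1^px_2^{\alpha_2}=x^px_2^{\alpha_2-p}.
$$
It takes our solutions to solutions of an equation of the form \eqref{eq:indep} in the variables $x,x_2,\dots$, without changing the three terms. The new equation has a smaller sum of exponents, and its minimal exponents are at most $p,q,r$. By induction, the transformed solutions are covered by finitely many maps along which the three terms are never all zero.

Fix one of these maps that covers at least one transformed solution, and regard all variables as polynomials in its parameters $u$. Then $x_2$ is not identically zero. Let $y$ and $z$ be variables with exponents $q$ and $r$ in the second and third monomials, and write the new equation as
$$
Ax^p+By^q+Cz^r=0,
$$
where $A,B,C$ collect the coefficients and the other variables. Note that $x_2$ divides $A$. Where $x_2=0$, the first term vanishes, so the other two are non-zero. By the Nullstellensatz, there is $\lambda\in\Q[u]$ with
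$$
\kappa\lambda\,By^q\,Cz^{r-1}\equiv1\pmod{x_2}.
$$
Introduce a new parameter $\omega$, and apply Lemma \ref{le:deform} with
$$
\tau=\lambda\,By^q\,(x_2\omega-x).
$$
By (ii), $X\equiv x+(x_2\omega-x)\equiv0\pmod{x_2}$, so $X/x_2$ is a polynomial in $u$ and $\omega$. Put $x_1=X/x_2$, replace $y,z$ by $Y,Z$, and keep the other variables. By (iii), this gives a polynomial solution to \eqref{eq:indep}. Its values lie in $V$: where $By^q\neq0$ this follows from (iii), and where $By^q=0$ we have $\tau=0$.

Finally, let an integer vector $u$ give the transform of one of our solutions, and take $\omega$ to be the value of $x_1$ in that solution. Then $\tau=0$, and our map returns the solution itself. This completes the induction.

It remains to prove the last assertion. For a primitive solution, the greatest common divisor of the terms divides $abc$. By (R2), the non-trivial primitive solutions thus lie in finitely many polynomial families given by maps into $V$. On each of them, the greatest common divisor of the terms divides a fixed integer $M'$, by the Nullstellensatz. A prime dividing variables from two monomials divides all three terms. So primitivity depends only on the parameters modulo $M'$, and we keep the residue classes on which it holds. If a variable vanishes in a primitive solution, then the variables of the other two monomials equal $\pm1$, and such solutions form finitely many linear families.
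\end{proof}

\subsection{The main theorem}

We return to equation \eqref{eq:main}, in which we may assume that every variable occurs. Recall that its signature is defined by \eqref{eq:sig}, and $\chi=1/m_1+1/m_2+1/m_3$.

\begin{theorem}\label{th:main}
Let $S$ be the set of all integer solutions to \eqref{eq:main}.
\begin{itemize}
\item[(a)] If $\chi>1$, then $S$ is a finite union of polynomial families. There is an algorithm that, given the equation, outputs these families.
\item[(b)] If $\chi\leq1$, then $S$ is a finite union of polynomial families if and only if the non-trivial solutions have only finitely many ratios $(M_1:M_2:M_3)$.
\item[(c)] If $\chi<1$ and the $abc$ conjecture holds, then there are only finitely many ratios, so $S$ is a finite union of polynomial families.
\end{itemize}
\end{theorem}
\begin{proof}
We use the following standard fact \cite[Chapter 16]{Sch}. The solutions in non-negative integers to a homogeneous system of integer linear equations and inequalities form a finitely generated monoid. The solutions to an inhomogeneous system form a finite union of translates of the corresponding monoid. The generators and the translates can be computed. For a number $y$ and $h\in\Z^n_{\geq0}$, we write $y^h=(y^{h_1},\dots,y^{h_n})$, and we multiply vectors coordinatewise.

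\emph{Systems of two-monomial equations.} Suppose that the values of some quotients of monomials are prescribed. For each prime $\ell$, the vector of $\ell$-adic valuations of a non-trivial solution satisfies a linear system, which is homogeneous for all but finitely many $\ell$. Hence the non-trivial solutions are of the form $x^0\prod_hy_h^h$. Here $x^0$ runs through a finite set of solutions, $h$ runs through the generators of the monoid, and the $y_h$ are integers. These are finitely many polynomial families of solutions.

If we fix a non-empty set of variables that vanish, at most two monomials of \eqref{eq:main} survive. So the trivial solutions always form a computable finite union of polynomial families. The same argument covers the solutions with a given ratio, which proves the ``if'' part of (b).

\emph{Reduction to independent monomials.} This is a variant of \cite[Theorem 3.3]{GGW} that keeps track of the signature. For $\{i,j,k\}=\{1,2,3\}$, let ${\cal H}_k$ be a finite set of generators of the monoid
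$$
\{z\in\Z_{\geq0}^n\ :\ \alpha_i\cdot z=\alpha_j\cdot z\leq\alpha_k\cdot z\},
$$
and put $\delta_k(h)=\alpha_k\cdot h-\alpha_i\cdot h\geq0$ for $h\in{\cal H}_k$. Then $m_k$ is the smallest positive value of $\delta_k$ on ${\cal H}_k$.

Let $x$ be a non-trivial solution and $\ell$ a prime. Two of the terms of \eqref{eq:main} have the same $\ell$-adic valuation, and the remaining one, say the $k$-th, has at least that valuation. Assign $\ell$ to this $k$. The valuation vector of $x$ then lies in the $k$-th monoid if $\ell\nmid c_1c_2c_3$, and in one of finitely many translates of it otherwise. Therefore
\begin{equation}\label{eq:subst}
x=x^0\prod_{k=1}^3\prod_{h\in{\cal H}_k}y_{k,h}^{\,h},
\end{equation}
where $x^0$ lies in a fixed finite set of integer vectors with non-zero coordinates, and the $y_{k,h}$ are positive integers that are coprime for different $k$. Substituting this into \eqref{eq:main} and cancelling the common monomial gives
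\begin{equation}\label{eq:red}
\sum_{k=1}^3c_kM_k(x^0)\prod_{h\in{\cal H}_k}y_{k,h}^{\delta_k(h)}=0 .
\end{equation}
This is an equation of the form \eqref{eq:indep}, with minimal exponents $m_1,m_2,m_3$, and we need only its primitive solutions. The variables with $\delta_k(h)=0$ are free. Conversely, \eqref{eq:subst} takes every solution to \eqref{eq:red} to a solution to \eqref{eq:main}.

\emph{Proof of (a).} The existence of the families now follows from Theorem \ref{th:indep}. To compute them, we follow the proofs. The maps are built from Noether normalizations, resultants, Nullstellensatz certificates, normalizations of plane curves, and generators of monoids. The finite sets and the bounds on denominators come from these data, from Minkowski's bound, and from the effective theorems of Chevalley--Weil and Hermite. All of these can be computed. The theorems of Dirichlet and Chebotarev are used only to show that suitable values of the parameters exist, and do not affect the maps.

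\emph{The ``only if'' part of (b).} It suffices to show that two non-trivial solutions in the same polynomial family have the same ratio. Restrict the family to a line through the corresponding parameters. We get non-zero polynomials $x_i(t)$ satisfying \eqref{eq:main}. Divide the three terms by their greatest common divisor to obtain pairwise coprime polynomials with $A_1+A_2+A_3=0$. Let $D$ be their maximal degree. Applying \eqref{eq:sig} to the vector of orders of the $x_i$ at a root of $A_k$, we see that this root has multiplicity at least $m_k$. So $A_1A_2A_3$ has at most $\chi D\leq D$ distinct roots. By the Mason--Stothers theorem \cite{Mas}, it has at least $D+1$ distinct roots unless $D=0$. Hence the ratio is constant.

\emph{Proof of (c).} This is the usual deduction of Campana's orbifold Mordell conjecture from the $abc$ conjecture \cite{Cam}. The three terms of \eqref{eq:red} have bounded greatest common divisor. If $T$ is the largest of their absolute values, then the radical of their product is $O(T^\chi)$. For $\chi<1$, the $abc$ conjecture bounds $T$.
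\end{proof}

\subsection{Examples}

\subsubsection{Some small equations}

Table \ref{tab:ex} shows how Theorem \ref{th:main} applies to a few equations. The second and third rows settle both remaining equations of size at most $13$ in \cite{Open}. The first negative answer holds because $z^2-125y^2=-1$ has the solution $(z,y)=(682,61)$, and hence infinitely many. The second holds because the curve $X^3+Y^3=9$ has infinitely many rational points.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
\textbf{Equation}&\textbf{Signature}&\textbf{Finite union of polynomial families?}\\
\hline\hline
$xy-zt=1$&$(1,1,\infty)$&yes, as proved in \cite{Vas}\\\hline
$yzt=x^2+1$&$(1,2,\infty)$&yes\\\hline
$yz=x^3+1$&$(1,3,\infty)$&yes\\\hline
$ax^4+by^2+cz^2=0$&$(2,2,2)$&yes\\\hline
$x^3y^2=z^2+1$&$(2,2,\infty)$&no\\\hline
$x^3+y^3=z^3$&$(3,3,3)$&yes (only trivial solutions)\\\hline
$x^3+y^3=9z^3$&$(3,3,3)$&no\\\hline
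$x^3y^2=z^3+1$&$(2,3,\infty)$&yes, under the $abc$ conjecture\\\hline
\end{tabular}
\caption{Applications of Theorem \ref{th:main}.\label{tab:ex}}
\end{center}
\end{table}

\subsubsection{Sums of powerful numbers}

An integer is \emph{$p$-full} if every prime dividing it does so to at least the $p$-th power. These are the integers of the form $\pm x_0^px_1^{p+1}\cdots x_{p-1}^{2p-1}$. By Theorem \ref{th:indep}, if $1/p+1/q+1/r>1$, then the solutions to $A+B=C$ in coprime integers that are $p$-full, $q$-full and $r$-full, respectively, form a finite union of polynomial families. This includes $(p,q,r)=(2,2,2)$ and $(2,3,5)$. Beukers' theorem does not give this directly, because these solutions are spread over infinitely many generalized Fermat equations.

\subsubsection{Random equations}

Suppose that some $m_k$ equals $1$. Then either $\chi>1$, or the other two entries of the signature are infinite. In the latter case, two terms of \eqref{eq:red} are constant, so there are finitely many ratios. In both cases the solution set is a finite union of polynomial families. This applies to every equation covered by \cite[Proposition 3.5]{GGW}, including the $88$ families of cubic equations tabulated there.

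Now choose all exponents in \eqref{eq:main} independently and uniformly from $\{0,1,\dots,d\}$, where $d\geq1$. If some variable has exponents $(0,0,1)$ in the three monomials, then $m_3=1$. So the equation has a polynomial parametrization with probability at least $1-(1-(d+1)^{-3})^n$, which tends to $1$ as $n\to\infty$.

\section{Conclusions}\label{sec:concl}

We have shown that polynomial parametrization of a three-monomial equation is governed by its signature. If $\chi>1$, a parametrization always exists and can be computed, with no divisibility conditions on the parameters. If $\chi\leq1$, the ratio is constant on every polynomial family, and a parametrization exists exactly when there are finitely many ratios.

We have not given a method for deciding this last condition. For $\chi<1$, it is a case of Campana's orbifold Mordell conjecture. For $\chi=1$, it depends on the coefficients, and includes the question whether a curve $ax^3+by^3+cz^3=0$ has infinitely many rational points.

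The algorithm in Theorem \ref{th:main} is also far from practical, and we have made no attempt to reduce the number of families or parameters. It would be interesting to find a parametrization of $yzt=x^2+1$ that is short enough to write down, and to determine when a single polynomial family suffices.

\begin{thebibliography}{99}

\bibitem{BMS} H. Bass, J. Milnor, J.-P. Serre, Solution of the congruence subgroup problem for $SL_n$ ($n\geq3$) and $Sp_{2n}$ ($n\geq2$), Publ. Math. IH\'ES 33 (1967) 59--137.

\bibitem{Beu} F. Beukers, The Diophantine equation $Ax^p+By^q=Cz^r$, Duke Math. J. 91 (1998) 61--88.

\bibitem{BV} T. Browning, M. Verzobio, Sums of three powerful numbers, arXiv:2608.24512 (2026).

\bibitem{Cam} F. Campana, Fibres multiples sur les surfaces: aspects g\'eom\'etriques, hyperboliques et arithm\'etiques, Manuscripta Math. 117 (2005) 429--461.

\bibitem{CK} D. Carter, G. Keller, Bounded elementary generation of $SL_n({\cal O})$, Amer. J. Math. 105 (1983) 673--687.

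\bibitem{Edw} J. Edwards, A complete solution to $X^2+Y^3+Z^5=0$, J. Reine Angew. Math. 571 (2004) 213--236.

\bibitem{Open} B. Grechuk, A systematic approach to Diophantine equations: open problems, arXiv:2404.08518 (2024, updated in 2026).

\bibitem{GGW} B. Grechuk, T. Grechuk, A. Wilcox, Diophantine equations with three monomials, J. Number Theory 253 (2023) 69--108.

\bibitem{Gro} M. Gromov, Oka's principle for holomorphic sections of elliptic bundles, J. Amer. Math. Soc. 2 (1989) 851--897.

\bibitem{Kle} F. Klein, Vorlesungen \"uber das Ikosaeder und die Aufl\"osung der Gleichungen vom f\"unften Grade, Teubner, Leipzig, 1884.

\bibitem{LN} M. Larsen, D. Q. N. Nguyen, Polynomial parametrization for $SL_2$ over quadratic number rings, Int. Math. Res. Not. (2021); arXiv:1808.05349.

\bibitem{Mas} R. C. Mason, Diophantine Equations over Function Fields, Cambridge University Press, 1984.

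\bibitem{Mil} J. Milnor, On the 3-dimensional Brieskorn manifolds $M(p,q,r)$, in: Knots, Groups, and 3-Manifolds, Ann. of Math. Studies 84, Princeton University Press, 1975, 175--225.

\bibitem{MRS} A. V. Morgan, A. S. Rapinchuk, B. Sury, Bounded generation of $SL_2$ over rings of $S$-integers with infinitely many units, Algebra Number Theory 12 (2018) 1949--1974.

\bibitem{Qui} D. Quillen, Projective modules over polynomial rings, Invent. Math. 36 (1976) 167--171.

\bibitem{Sch} A. Schrijver, Theory of Linear and Integer Programming, Wiley, 1986.

\bibitem{Vas} L. Vaserstein, Polynomial parametrization for the solutions of Diophantine equations and arithmetic groups, Ann. of Math. 171 (2010) 979--1009.

\bibitem{Wei} D. Wei, Weak approximation for Campana points on projective spaces, arXiv:2610.05032 (2026).

\end{thebibliography}

\end{document}
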